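\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title{On the embedding of trees in Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Babai and S\'os showed in 1985 that a tree on $n$ vertices is an induced subgraph of some Cayley graph on every group of order greater than $n^2$. We lower the exponent $2$ to $14/11+o(1)$. For soluble groups we lower it to $1+o(1)$, which is best possible. We also show that the exponent $1+o(1)$ can fail only when the group has a highly quasirandom subgroup of polylogarithmic index, and we determine the sequences of finite simple groups for which it holds.

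The best exponent valid for all groups is not determined. It is at least $9/8$, and any improvement on $14/11$, even for stars, would improve Kedlaya's bound for product-free sets.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

All groups and graphs below are finite, and graphs have no loops or multiple edges.

\begin{definition}
Given a group $G$ and a subset $S=S^{-1}$ of $G\setminus\{1\}$, the \emph{Cayley graph} $\Gamma(G,S)$ has vertex set $G$, with $x$ and $y$ adjacent when $yx^{-1}\in S$. We write $t(G)$ for the largest $n$ such that each tree on $n$ vertices is an induced subgraph of some Cayley graph on $G$. The Cayley graph may depend on the tree.
\end{definition}

Babai~\cite{Babai} proved that a given graph is an induced subgraph of a Cayley graph on any sufficiently large group. Babai and S\'os~\cite{BS} studied how large the group has to be. They showed that order $cn^3$ suffices for every graph on $n$ vertices, and Godsil and Imrich~\cite{GI} improved the constant. For trees they obtained a smaller bound.

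\begin{theorem}[Babai and S\'os, \cite{BS}, Theorem 7.1]
If $|G|>n^2$, then $t(G)\ge n$.
\end{theorem}

The \emph{tree problem} of Babai and S\'os is to decide how far $n^2$ can be lowered, and in particular when a group of order $n^{1+o(1)}$ is large enough. Fokam Souop and Bitjoka~\cite{FB1,FB2} have recently studied the version in which an abelian group may be chosen to suit the tree. We know of no earlier improvement of the exponent $2$ that holds for every group.

Much more is known about one particular tree. A subset $A$ of $G$ is \emph{product-free} if $ab\notin A$ for all $a,b\in A$. The leaves of an induced star with centre $1$ form a product-free set, and this is how Babai and S\'os came to ask for large product-free sets in groups. Kedlaya~\cite{Ked} proved that every group of order $N>1$ has one of size at least $cN^{11/14}$, which is still the best general bound. Gowers~\cite{Gow} proved that in $\mathrm{PSL}_2(q)$ they all have size $O(N^{8/9})$. Thus order $n^{1+o(1)}$ does not suffice in general, and the exponent for arbitrary groups is at least $9/8$.

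We prove that Kedlaya's exponent holds for all trees. Throughout the paper,
$$N:=|G|,\qquad L:=\lceil\log_2N\rceil,$$
and ``$N$ is large'' means that $N$ exceeds a suitable absolute constant. For a non-trivial group $K$, we let $\delta(K)$ be the least degree of a non-trivial irreducible complex representation of $K$.

\begin{theorem}\label{main1}
If $N$ is large, then $t(G)\ge N^{11/14}/L^{131}$. Consequently, there is an absolute constant $C$ such that every tree on $n\ge2$ vertices is an induced subgraph of a Cayley graph on every group of order at least $Cn^{14/11}(\log_2n)^C$.
\end{theorem}

\begin{theorem}\label{main2}
If $N$ is large, then $G$ has a subgroup $K$ of index less than $L^{50}$ such that
$$t(G)\ge\frac{N}{\delta(K)L^{131}}.$$
In particular, $t(G)\ge N/L^{131}$ when $G$ is soluble.
\end{theorem}

Since $t(G)\le N$, this solves the tree problem for soluble groups up to a power of the logarithm. More generally, Gowers's theorem gives $t(K)\le|K|\delta(K)^{-1/3}+1$. So if $t(G)$ falls short of $N$ by a power of $N$, then stars already cause a loss of this kind in a subgroup of polylogarithmic index. For simple groups there is no need to pass to a subgroup.

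\begin{corollary}\label{cor}
If $G$ is a non-abelian simple group and $N$ is large, then
$$\frac{N}{\delta(G)L^{131}}\le t(G)\le\frac{N}{\delta(G)^{1/3}}+1.$$
A sequence of non-abelian simple groups with orders tending to infinity satisfies $t(G)=|G|^{1-o(1)}$ if and only if it has no infinite subsequence of groups of Lie type of bounded rank.
\end{corollary}

We do not determine the best exponent for arbitrary groups; it lies between $9/8$ and $14/11$. We have also made no attempt to optimise the powers of $L$.

All three results come from one embedding theorem. Its proof does not use the classification of finite simple groups, and neither does the soluble case of Theorem~\ref{main2}.

\begin{theorem}\label{embed}
Let $N$ be large and let $B$ be a subset of $G$ with $|BB^{-1}|\le N/L^{50}$. Then every tree with at most $|B|/L^{30}$ vertices is an induced subgraph of a connected Cayley graph on $G$.
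\end{theorem}

The basic difficulty is that an element placed in $S$ to create one edge creates edges all over the group. A vertex of degree $d$ forces $|S|\ge d$, and then a typical element of $G$ has about $dn/N$ neighbours in a set of size $n$. Our proof has three parts.

In Section~\ref{sec:classes} we use random translates of $B$ to find many large disjoint \emph{classes}, such that most quotients between two classes create no edges between any other two. We can then choose the density of edges separately for each pair of classes, and we can add edges at a new class without disturbing the old ones.

In Section~\ref{sec:random} we choose the connection set at random. Vertices of the tree with very different degrees will lie in different classes. A count of common neighbours then shows that a vertex is likely to have as many private neighbours as it needs.

In Section~\ref{sec:trees} we assemble the tree from paths of logarithmic length. This takes only polylogarithmically many rounds, however deep the tree is, so each round can have its own classes. Section~\ref{sec:groups} supplies the sets $B$.

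Several ingredients have well-known sources. The use of about $\sqrt m$ cosets of a subgroup of index $m$ is Kedlaya's idea~\cite{Ked}. Lemma~\ref{mix} is a variant of the Alon--Roichman theorem~\cite{AR}, proved by matrix concentration as in~\cite{LR}. Lemma~\ref{decomp} rests on the heavy path decomposition of Sleator and Tarjan~\cite{ST}. Joining two vertices of an expander by growing sets from both ends is standard; see for instance~\cite{Mon}. Trees of bounded degree were embedded in expanders by Friedman and Pippenger~\cite{FP}, and as induced subgraphs of sparse expanders by Gir\~ao and Hurley~\cite{GH}. We do not use these two theorems, since our trees have arbitrary degrees.

\subsection{General notation}

For disjoint sets $X,Y$ of vertices, $e(X,Y)$ is the number of edges between them. The norm of a matrix is its operator norm. We often use the fact that a non-negative matrix whose row and column sums are at most $\rho$ has norm at most $\rho$. For a non-trivial group $K$, we let $m(K)$ be the least index of a proper subgroup.

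We need the following published results.

\begin{theorem}[\cite{Tropp}, Theorem 1.6]\label{bern}
Let $Z_1,Z_2,\ldots$ be finitely many independent random real $M\times M$ matrices with mean zero and $\|Z_i\|\le R$. Suppose that $\sum_i\mathbb E Z_iZ_i^{T}$ and $\sum_i\mathbb E Z_i^{T}Z_i$ have norm at most $v$. Then, for $u>0$,
$$\mathbb P\Big(\Big\|\sum_iZ_i\Big\|\ge u\Big)\le2M\exp\Big(-\frac{u^2/2}{v+Ru/3}\Big).$$
\end{theorem}

\begin{theorem}[\cite{Gow}, Theorem 3.3]\label{gowers}
A product-free subset of a non-trivial group $K$ has size at most $|K|\delta(K)^{-1/3}$.
\end{theorem}

The next result depends on the classification of finite simple groups. Part~(1) is the estimate of Liebeck and Shalev used in~\cite{Ked}, and part~(2) is due to Nikolov and Pyber~\cite{NP}. Both are recorded in~\cite{Ked2}.

\begin{theorem}\label{index}
There are absolute constants $c_1$ and $c_2$ such that
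\begin{enumerate}
\item $m(K)\le c_1|K|^{3/7}$ for every non-abelian simple group $K$;
\item $m(K)\le c_2\delta(K)^2$ for every non-trivial perfect group $K$.
\end{enumerate}
\end{theorem}

\section{Classes that can be joined independently}\label{sec:classes}

This section contains our only use of the hypothesis on $BB^{-1}$. Theorem~\ref{embed} is vacuous when $|B|<L^{30}$, so we exclude that case.

\begin{notation}\label{not}
In Sections~\ref{sec:classes}--\ref{sec:trees}, $N$ is large and $B$ is a subset of $G$ with $|B|\ge L^{30}$ and $|BB^{-1}|\le N/L^{50}$. We put
$$c:=41L^{10},\qquad M:=\lfloor|B|/L^{22}\rfloor,\qquad\Delta:=L^4.$$
\end{notation}

\begin{definition}\label{good}
Let $V_1,\ldots,V_c$ be pairwise disjoint subsets of $G$, called \emph{classes}, and let $V$ be their union. For $a\ne b$, let $\Sigma_{ab}$ be the set of all $s\in G$ with the following two properties:
\begin{itemize}
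\item there is some $u\in V$ with $su\in V$;
\item for every such $u$, one of $u$ and $su$ lies in $V_a$ and the other lies in $V_b$.
\end{itemize}
Let $x\in V_a$ and $y\in V_b$, and put $s:=yx^{-1}$. We call $y$ a \emph{good partner} of $x$ if
$$s\in\Sigma_{ab},\qquad sy\notin V_a\setminus\{x\},\qquad s^{-1}x\notin V_b\setminus\{y\}.$$
\end{definition}

The set $\Sigma_{ab}=\Sigma_{ba}$ is inverse-closed and does not contain $1$. The sets belonging to different pairs $\{a,b\}$ are disjoint. If $S$ is an inverse-closed subset of their union, then $\Gamma(G,S)$ has no edge inside a class, and its edges between $V_a$ and $V_b$ depend only on $S\cap\Sigma_{ab}$.

If $y$ is a good partner of $x$, then $\{x,y\}$ is the only edge within $V$ that $\{s,s^{-1}\}$ creates at $x$ or at $y$. The last two conditions in the definition are needed for this because $s$ and $s^{-1}$ must enter $S$ together.

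\begin{lemma}\label{classes}
There are classes $V_1,\ldots,V_c$, each of size $M$, such that $|VV^{-1}|<N/2$ and, whenever $x\in V_a$ and $b\ne a$, all but at most $M/(32L)$ elements of $V_b$ are good partners of $x$.
\end{lemma}

\begin{proof}
Choose elements $g_1,\ldots,g_c$ of $G$ and subsets $B_1,\ldots,B_c$ of $B$ of size $2M$, all uniformly and independently. Put $V'_a:=g_aB_a$. The sets $g_aB$ and $g_bB$ meet only if $g_b^{-1}g_a\in BB^{-1}$. Hence the sets $g_aB$ are pairwise disjoint with probability at least $1-c^2L^{-50}=1-o(1)$.

Let $a\ne b$, let $\beta\in B_a$ and $\beta'\in B_b$, and write $x=g_a\beta$, $y=g_b\beta'$ and $s=yx^{-1}$. Call $(a,b,\beta,\beta')$ \emph{bad} if one of the following holds:
\begin{itemize}
\item[(i)] $sg_eB\cap g_fB\ne\emptyset$ for some indices $e,f$, possibly equal, with $\{e,f\}\ne\{a,b\}$;
\item[(ii)] $sy\in V'_a\setminus\{x\}$ or $s^{-1}x\in V'_b\setminus\{y\}$.
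\end{itemize}
Fix $a,b$ and $\beta,\beta'\in B$, and condition on $\beta\in B_a$ and $\beta'\in B_b$. For given $e$ and $f$, condition~(i) says that
$$g_f^{-1}g_b\,\beta'\beta^{-1}\,g_a^{-1}g_e\in BB^{-1}.$$
One of $a,b$ is not in $\{e,f\}$, so one of $g_a,g_b$ occurs exactly once in this product. The product is therefore uniformly distributed on $G$, and~(i) has probability at most $c^2L^{-50}$.

For~(ii), condition also on $g_1,\ldots,g_c$. A specified element other than $x$ lies in $V'_a$ with probability at most $(2M-1)/(|B|-1)\le2L^{-22}$, and the same applies to $y$ and $V'_b$. So~(ii) has probability at most $4L^{-22}$.

The expected number of bad quadruples is thus at most $c^2(2M)^2\cdot5L^{-22}=O(M^2/L^2)$. By Markov's inequality, we can make our choices so that the sets $g_aB$ are disjoint and at most $M^2/(32L)$ quadruples are bad. Then at most $M$ elements occur as the element $x$ of more than $M/(32L)$ bad quadruples. Discard these elements, and let $V_a$ consist of $M$ of the remaining elements of $V'_a$.

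If $x\in V_a$ and $y\in V_b$ do not come from a bad quadruple, then $y$ is a good partner of $x$. Finally, $VV^{-1}$ lies in the union of the $c^2$ sets $g_aBB^{-1}g_b^{-1}$, and so has fewer than $N/2$ elements.
\end{proof}

We fix these classes until the end of Section~\ref{sec:trees}.

\section{Random connection sets}\label{sec:random}

A \emph{$p$-random subset} of $\Sigma_{ab}$ is obtained by keeping each set $\{s,s^{-1}\}\subseteq\Sigma_{ab}$ independently with probability $p$. We use such subsets in two ways. The first is to make a sparse expander between two classes.

\begin{definition}
Two disjoint vertex sets $P,P'$ of size $M$ form a \emph{mixing pair} if
\begin{itemize}
\item[(M1)] every vertex of either set has between $\Delta/2$ and $2\Delta$ neighbours in the other;
\item[(M2)] for all $X\subseteq P$ and $Y\subseteq P'$,
$$\Big|e(X,Y)-\frac{\Delta}{M}|X||Y|\Big|\le\frac{\Delta}{16L}\sqrt{|X||Y|}.$$
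\end{itemize}
\end{definition}

\begin{lemma}\label{mix}
Let $a\ne b$ and let $S$ be a $(\Delta/M)$-random subset of $\Sigma_{ab}$. With probability at least $1-1/N$, the classes $V_a,V_b$ form a mixing pair in $\Gamma(G,S)$.
\end{lemma}

\begin{proof}
Put $p:=\Delta/M$. For $\sigma=\{s,s^{-1}\}\subseteq\Sigma_{ab}$, let $\xi_\sigma$ be the indicator of the event $\sigma\subseteq S$. Let $E_\sigma$ be the $V_a\times V_b$ zero-one matrix that records whether $yx^{-1}\in\sigma$. The edges between the two classes are recorded by $A:=\sum_\sigma\xi_\sigma E_\sigma$.

Let $J$ be the all-one matrix. By Lemma~\ref{classes}, $J-\sum_\sigma E_\sigma$ is a zero-one matrix with at most $M/(32L)$ ones in each row and column. Hence
\begin{equation}\label{eq:mean}
\|\mathbb EA-pJ\|\le\frac{\Delta}{32L}.
\end{equation}

Each $E_\sigma$ has at most two ones in each row and column, so $\|E_\sigma\|\le2$. It also follows that the non-negative symmetric matrices $\sum_\sigma E_\sigma E_\sigma^T$ and $\sum_\sigma E_\sigma^TE_\sigma$ have row sums at most $2M$. We may therefore apply Theorem~\ref{bern} to the matrices $(\xi_\sigma-p)E_\sigma$, with $R=2$ and $v=2\Delta$. This gives
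$$\mathbb P\Big(\|A-\mathbb EA\|\ge\frac{\Delta}{32L}\Big)\le2N\exp\Big(-\frac{\Delta}{6144L^2}\Big)=2N\exp\Big(-\frac{L^2}{6144}\Big)\le\frac1{2N}.$$
Outside this event, \eqref{eq:mean} gives $\|A-pJ\|\le\Delta/(16L)$, and (M2) follows.

The degree of a given vertex is a sum of independent variables with values in $\{0,1,2\}$. Its mean lies between $3\Delta/4$ and $\Delta$, and its variance is at most $2\Delta$. By the scalar case of Theorem~\ref{bern}, it differs from its mean by $\Delta/4$ or more with probability at most $2e^{-\Delta/100}$. So (M1) fails with probability at most $2Ne^{-\Delta/100}\le1/(2N)$.
\end{proof}

The second use is to find new neighbours for vertices that are already in place. Here the density of edges depends on the class of the old vertex. A class of vertices of large degree needs a high density, but it contains correspondingly few vertices of the tree.

\begin{lemma}\label{private}
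Let $I$ and $I'$ be disjoint sets of class indices. For $a\in I$, let $d_a$ be a positive integer and let $U_a$ be a non-empty subset of $V_a$. Put $U:=\bigcup_{a\in I}U_a$, and suppose that
$$\sum_{a\in I}d_a|U_a|\le M/L.$$
Suppose we are given a list of \emph{requests} $(x,b)\in U\times I'$, with repetitions allowed, in which each $x\in U_a$ occurs at most $d_a$ times. Let $S$ be the union of independent $(40d_a/M)$-random subsets of $\Sigma_{ab}$, for $a\in I$ and $b\in I'$.

Then there is a rule, depending on $S$, that declares some requests \emph{served} and assigns distinct vertices to them, in such a way that
\begin{enumerate}
\item the vertex assigned to $(x,b)$ lies in $V_b$, and its only neighbour in $U$ is $x$;
\item each request is served with probability at least $0.99$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $p_a:=40d_a/M$. This is at most $1$ because $d_a\le M/L$. A vertex $x\in U_a$ has at least $M/2$ good partners in $V_b$. Before choosing $S$, we can therefore give each request $(x,b)$ a \emph{pool} of $\lfloor M/(2d_a)\rfloor\ge M/(4d_a)$ good partners of $x$ in $V_b$, with disjoint pools for different requests at $x$.

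Declare a request $(x,b)$ served if its pool contains a vertex whose only neighbour in $U$ is $x$, and assign such a vertex to it. Different requests receive different vertices: this follows from the disjointness of the pools if they have the same $x$, and from~(1) otherwise.

Fix a request $(x,b)$ with $x\in U_a$, and let $y$ be in its pool. By the remarks after Definition~\ref{good}, the set $\{yx^{-1},xy^{-1}\}$ creates no other edge within $V$ at $x$ or at $y$. This has two consequences. First, the possible edges from $x$ to the pool appear independently. So the probability that $x$ has no neighbour in the pool is at most
$$(1-p_a)^{M/(4d_a)}\le e^{-10}.$$
Second, if $x'\in U_{a'}$ and $x'\ne x$, then $y$ is a common neighbour of $x$ and $x'$ with probability at most $p_ap_{a'}$. The expected number of vertices of the pool that are adjacent to $x$ and to another vertex of $U$ is thus at most
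$$\frac{M}{2d_a}\,p_a\sum_{a'\in I}p_{a'}|U_{a'}|\le\frac{800}{L}.$$
The request fails to be served with probability at most $e^{-10}+800/L<0.01$.
\end{proof}

\section{Building a tree from paths}\label{sec:trees}

We first enlarge the tree, so that it can be built by repeating a single operation: joining two existing vertices by a path with $2L$ new vertices.

\begin{lemma}\label{decomp}
Let $T$ be a tree on $n$ vertices, where $2\le n\le N/2$. Then $T$ is an induced subgraph of a tree $T'$ with at most $3Ln$ vertices, whose vertex set is partitioned into an independent set of \emph{anchors} and a collection of paths called \emph{links}. Each link has a \emph{level} in $\{1,\ldots,L\}$, and the following hold.
\begin{enumerate}
\item Each link is a path $w_1,\ldots,w_{2L}$ on $2L$ vertices.
\item Exactly two edges join a link to the union of the anchors and the other links of the same or lower level. One is at $w_1$ and the other is at $w_{2L}$. Each leads to an anchor or to a link of strictly lower level.
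\end{enumerate}
\end{lemma}

\begin{proof}
Choose a root of $T$. For each non-root vertex that has children, mark the edge to a child with the most descendants. The marked edges divide the non-root vertices into descending paths, which we call branches. For a branch $v_1,\ldots,v_k$, let $v_0$ be the parent of $v_1$. Give the branch level $1$ if $v_0$ is the root. Otherwise, let its level be one more than that of the branch containing $v_0$. In the latter case the subtree at $v_1$ is at most half as large as the subtree at $v_0$. Hence all levels are at most $1+\log_2n\le L$.

Extend each branch at its lower end by at most $2L$ new vertices, so that its number of vertices is divisible by $2L+1$. The resulting tree $T'$ has at most $(2L+1)n$ vertices. Take as anchors the root and, on each branch, the vertices $v_i$ with $i$ a positive multiple of $2L+1$. The remaining vertices of a branch form paths $v_{i+1},\ldots,v_{i+2L}$, where $i\ge0$ is a multiple of $2L+1$. These are the links, and each takes the level of its branch.

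Such a link is joined to $v_i$ and to $v_{i+2L+1}$. Any other edge leaving it goes to the first vertex of a branch of the next level, and that vertex lies on a link. The assertions follow.
\end{proof}

The next lemma is deterministic. It embeds a proportion of the links that are waiting to be placed. We do not need all of them to succeed, since the others can be tried again in new classes.

\begin{lemma}\label{connect}
Let $W$ be a graph whose vertex set is the disjoint union of sets $W_{i,j}$ of size $M$, for $1\le i\le2L$ and $1\le j\le L$. Put $W_i:=\bigcup_jW_{i,j}$. Suppose that every edge joins $W_i$ to $W_{i+1}$ for some $i$, and that all the pairs $W_{i,j},W_{i+1,j'}$ are mixing.

A \emph{task} consists of a sequence $j_1,\ldots,j_{2L}$ in $\{1,\ldots,L\}$ and two \emph{ends} $y_1\in W_{1,j_1}$ and $y_{2L}\in W_{2L,j_{2L}}$. A \emph{solution} is a path $y_1,y_2,\ldots,y_{2L}$ with $y_i\in W_{i,j_i}$ for all $i$.

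Given $k\le M/(80L^6)$ tasks with $2k$ distinct ends, there are solutions to at least $k/(10L^6)$ of them that are vertex-disjoint and have no edges between them.
\end{lemma}

\begin{proof}
Take a maximal family of vertex-disjoint solutions to distinct tasks with no edges between them, and suppose it has $f$ members. Let $F$ consist of the vertices of these paths and all their neighbours. By (M1),
\begin{equation}\label{eq:F}
|F|\le2Lf(1+4L\Delta)\le10L^6f\le M/8.
\end{equation}

We enlarge $F$ to include the vertices from which it is hard to avoid $F$ on the way to the middle. Put $Z_L:=F\cap W_L$. For $i=L-1,\ldots,1$, put
$$X_i:=\{v\in W_i\mid v\text{ has at least }\Delta/4\text{ neighbours in }Z_{i+1}\},\qquad Z_i:=(F\cap W_i)\cup X_i.$$
Suppose that $|Z_{i+1}|\le M/8$. Summing (M2) over the $L^2$ pairs in $W_i$ and $W_{i+1}$, and using the Cauchy--Schwarz inequality, we obtain
$$\frac\Delta4|X_i|\le e(X_i,Z_{i+1})\le\frac\Delta8|X_i|+\frac{\Delta}{16}\sqrt{|X_i||Z_{i+1}|}.$$
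Thus $|X_i|\le|Z_{i+1}|$. By~\eqref{eq:F} and downward induction, $|Z_i|\le|F\cap(W_i\cup\cdots\cup W_L)|$ for every $i\le L$. Define $Z_{L+1},\ldots,Z_{2L}$ symmetrically, starting with $Z_{L+1}:=F\cap W_{L+1}$. Then
\begin{equation}\label{eq:Z}
|Z_1|+|Z_{2L}|\le|F|.
\end{equation}

We claim that every task has an end in $Z_1\cup Z_{2L}$. Suppose that some task does not. Its ends are outside $F$, so it is not solved by our family. Put $R_1:=\{y_1\}$. For $1\le i<L$, let $R_{i+1}$ be the set of vertices of $W_{i+1,j_{i+1}}\setminus Z_{i+1}$ that have a neighbour in $R_i$.

A vertex of $R_i$ lies outside $X_i$, so by (M1) it has at least $\Delta/4$ neighbours in $R_{i+1}$. Now (M2) gives
$$\frac\Delta4|R_i|\le\frac\Delta M|R_i||R_{i+1}|+\frac{\Delta}{16L}\sqrt{|R_i||R_{i+1}|}.$$
It follows that $|R_{i+1}|\ge\min\{M/8,4|R_i|\}$. As $4^{L-1}\ge M/8$, we deduce that $|R_L|\ge M/8$.

Starting from $y_{2L}$, we find in the same way a set $R_{L+1}\subseteq W_{L+1,j_{L+1}}$ of size at least $M/8$. By (M2), there is an edge between $R_L$ and $R_{L+1}$. Tracing back from this edge to the two ends gives a solution that avoids $F$. This contradicts maximality, and the claim is proved.

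The ends are distinct, so the claim together with~\eqref{eq:F} and~\eqref{eq:Z} yields $k\le10L^6f$.
\end{proof}

We can now carry out the embedding.

\begin{proof}[Proof of Theorem~$\ref{embed}$]
Let $T$ have $n$ vertices, where we may assume that $2\le n\le|B|/L^{30}$. Let $T'$ be given by Lemma~\ref{decomp}. It suffices to embed $T'$. Its order $n'$ satisfies
\begin{equation}\label{eq:n}
n'\le3Ln\le6M/L^7.
\end{equation}
The \emph{scale} $j(v)$ of a vertex $v$ of $T'$ is the least positive integer $j$ with $\deg v\le2^j$. We have $j(v)\le L$ and $2^{j(v)}\le2\deg v$, so
\begin{equation}\label{eq:weight}
\sum_{v\in T'}2^{j(v)}\le4n'\le M/L.
\end{equation}

We proceed in rounds. Round $0$ is given one class for each scale $j\in\{1,\ldots,L\}$. Each of the rounds $1,\ldots,20L^8$ is given $2L^2$ classes $W_{i,j}$ of its own, one for each position $i\in\{1,\ldots,2L\}$ and each scale $j$. This takes $L+40L^{10}\le c$ of the classes from Lemma~\ref{classes}.

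After each round, we have a set $P$ of vertices of $T'$, an injection $\varphi:P\to V$ and an inverse-closed set $S$ with the following properties.
\begin{itemize}
\item[(a)] The set $P$ is the union of the anchors and some links. If it contains a link, then it contains all links of lower level.
\item[(b)] For $v\in P$, the vertex $\varphi(v)$ lies in a class of scale $j(v)$ from a completed round.
\item[(c)] The set $S$ lies in the union of the $\Sigma_{ab}$ for which both $V_a$ and $V_b$ come from completed rounds.
\item[(d)] The map $\varphi$ embeds $T'[P]$ as an induced subgraph of $\Gamma(G,S)$.
\end{itemize}
In round $0$ we take $S=\emptyset$ and place the anchors injectively in classes of the correct scales. This is possible by~\eqref{eq:n}.

Consider a later round in which some link is still unplaced. Let $\mathcal L$ be the set of unplaced links of lowest level. We show how to place at least $|\mathcal L|/(20L^6)$ of them.

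\smallskip
\noindent\textsc{Step 1: choosing the new connection elements.}
Put $U:=\varphi(P)$. Let $I$ index the classes that meet $U$. For $a\in I$, put $U_a:=U\cap V_a$ and $d_a:=2^j$, where $j$ is the scale of $V_a$. Let $I'$ index the classes $W_{1,j}$ and $W_{2L,j}$ of the present round.

By Lemma~\ref{decomp}, a link $w_1,\ldots,w_{2L}$ in $\mathcal L$ has exactly two edges to $P$, say $w_0w_1$ and $w_{2L}w_{2L+1}$. For this link we make two requests. One asks for a neighbour of $\varphi(w_0)$ in $W_{1,j(w_1)}$, and the other for a neighbour of $\varphi(w_{2L+1})$ in $W_{2L,j(w_{2L})}$. A vertex $\varphi(v)$ occurs in at most $\deg v\le2^{j(v)}$ requests. By~\eqref{eq:weight}, Lemma~\ref{private} applies.

Add to $S$ the random set of that lemma. Independently, for each pair of classes $W_{i,j},W_{i+1,j'}$, add a $(\Delta/M)$-random subset of the corresponding set $\Sigma_{ab}$.

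Call a link \emph{ready} if both its requests are served. Each link is ready with probability at least $0.98$. By Markov's inequality, at least half of the links in $\mathcal L$ are ready with probability at least $0.96$. By Lemma~\ref{mix}, all the pairs $W_{i,j},W_{i+1,j'}$ are mixing with probability at least $1-2L^3/N$. Fix an outcome for which both events occur.

\smallskip
\noindent\textsc{Step 2: placing the links.}
A ready link defines a task, with sequence $j(w_1),\ldots,j(w_{2L})$ and with the vertices assigned to its two requests as ends. All these ends are distinct. By~\eqref{eq:n}, there are at most $M/(80L^6)$ tasks. The subgraph induced on the classes of the present round satisfies the hypotheses of Lemma~\ref{connect}. We obtain solutions for at least $|\mathcal L|/(20L^6)$ links, and we extend $\varphi$ by mapping each of these links onto its solution.

\smallskip
\noindent\textsc{Step 3: checking that the embedding is induced.}
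Properties (a), (b) and (c) are clear. For~(d), note that the old elements of $S$ create no edge within $V$ at a new class. Also, the new elements create no edge between two old classes. So the subgraph induced on $U$ is unchanged.

A new vertex in one of the positions $2,\ldots,2L-1$ has no neighbour in $U$. A new vertex in position $1$ or $2L$ has exactly the required neighbour in $U$, by Lemma~\ref{private}. Each new path is induced, since edges between new classes join consecutive positions. There are no edges between different new paths, by Lemma~\ref{connect}. By Lemma~\ref{decomp}(2), the edges that remain are exactly those of $T'$. This proves~(d).

\smallskip
A level has fewer than $N$ links, and
$$N\Big(1-\frac1{20L^6}\Big)^{20L^7}\le Ne^{-L}<1.$$
So each level is finished within $20L^7$ rounds, and all of $T'$ is placed within $20L^8$ rounds.

Finally, add the inverse-closed set $G\setminus VV^{-1}$ to $S$. This creates no edge within $V$. By Lemma~\ref{classes} we now have $|S|>N/2$, so $S$ generates $G$ and $\Gamma(G,S)$ is connected.
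\end{proof}

\section{Sets with few quotients}\label{sec:groups}

It remains to find large sets $B$ to which Theorem~\ref{embed} applies. We use unions of cosets and preimages of intervals. In this section $N$ is large and $Q:=L^{50}$. We call $B\subseteq G$ \emph{admissible} if $|BB^{-1}|\le N/Q$. Theorem~\ref{embed} says that $t(G)\ge\lfloor|B|/L^{30}\rfloor$ for every admissible $B$.

\begin{lemma}\label{cosets}
If $G$ has a subgroup $H$ of index $m\ge Q$, then it has an admissible subset of size at least $N/(2\sqrt{mQ})$.
\end{lemma}

\begin{proof}
Let $B$ be a union of $k:=\lfloor\sqrt{m/Q}\rfloor$ distinct left cosets $g_iH$. Then $BB^{-1}$ is the union of the $k^2$ sets $g_iHg_j^{-1}$, so it has at most $k^2N/m\le N/Q$ elements. Since $k\ge\frac12\sqrt{m/Q}$, the set $B$ has the required size.
\end{proof}

\begin{lemma}\label{interval}
If a subgroup $K$ of $G$ maps homomorphically onto $\mathbb Z/p\mathbb Z$, where $p\ge Q$, then $G$ has an admissible subset of size at least $|K|/(4Q)$.
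\end{lemma}

\begin{proof}
Put $k:=\lceil p/(4Q)\rceil$, and let $B$ be the preimage of $\{0,\ldots,k-1\}$. Then $|B|\ge|K|/(4Q)$ and $|BB^{-1}|\le(2k-1)|K|/p$. If $k=1$, then $2k-1\le p/Q$. If $k>1$, then $p>4Q$ and $2k-1<p/(2Q)+1\le p/Q$. In both cases $B$ is admissible.
\end{proof}

One of these two lemmas applies in every group.

\begin{proposition}\label{dichotomy}
Let $K$ be minimal among the subgroups of $G$ of index less than $Q$. Then $K\ne1$, and the following hold.
\begin{enumerate}
\item If $K$ is not perfect, then $t(G)\ge N/L^{131}$.
\item If $K$ is perfect, then $t(G)\ge N/(L^{81}\sqrt{m(K)})$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $K\ne1$ because $N\ge Q$. By minimality, every proper subgroup of $K$ has index at least $Q$ in $G$.

Suppose that $K$ is not perfect, and let $H$ be a normal subgroup of $K$ of prime index $p$. If $p\ge Q$, we apply Lemma~\ref{interval}. If $p<Q$, then $Q\le|G:H|<Q^2$, and we apply Lemma~\ref{cosets}. In either case there is an admissible set of size at least $N/(4Q^2)$, and~(1) follows.

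Suppose that $K$ is perfect, and let $H$ have index $m(K)$ in $K$. Then $Q\le|G:H|\le Qm(K)$. Lemma~\ref{cosets} gives an admissible set of size at least $N/(2Q\sqrt{m(K)})$, and~(2) follows.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{main1}$]
Let $K$ be as in Proposition~\ref{dichotomy}. If $K$ is not perfect, the first assertion is immediate. Otherwise $K$ has a non-abelian simple quotient, and Theorem~\ref{index}(1) applied to this quotient gives $m(K)\le c_1N^{3/7}$. Hence $t(G)\ge N^{11/14}/L^{82}$.

For the second assertion, take $C$ large enough. Then $N\ge Cn^{14/11}(\log_2n)^C$ implies both that $N$ is large and that $N^{11/14}/L^{131}\ge n$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{main2}$]
Again let $K$ be as in Proposition~\ref{dichotomy}. If $K$ is not perfect, then $\delta(K)=1$ and part~(1) of that proposition is the required bound. This case always occurs when $G$ is soluble. If $K$ is perfect, then part~(2) and Theorem~\ref{index}(2) give $t(G)\ge N/(\delta(K)L^{82})$.
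\end{proof}

\begin{proof}[Proof of Corollary~$\ref{cor}$]
Take an induced star on $t(G)$ vertices in some $\Gamma(G,S)$. After a right translation its centre is $1$, so its set $A$ of leaves lies in $S$. If $x,y,xy\in A$, then the leaves $y$ and $xy$ are adjacent, which is impossible. Thus $A$ is product-free, and Theorem~\ref{gowers} gives the upper bound. This argument applies to every non-trivial group.

For the lower bound, put $m:=m(G)$. By Theorem~\ref{index}(2), $m\le c_2\delta(G)^2$. If $m\ge Q$, then Lemma~\ref{cosets} and Theorem~\ref{embed} give the result. If $m<Q$, then $G$ acts faithfully on fewer than $Q$ points, because it is simple. Stabilising these points one at a time, we reach a subgroup whose index is at least $Q$ and less than $Q^2$. Lemma~\ref{cosets} and Theorem~\ref{embed} now give $t(G)\ge N/L^{131}$.

The two bounds show that $t(G)=N^{1-o(1)}$ along a sequence if and only if $\delta(G)=N^{o(1)}$. An alternating group has $\delta(G)\le L$. A group of Lie type of rank $\rho$ has $\delta(G)\le N^{O(1/\rho)}$; this is trivial for bounded $\rho$, and for classical groups it follows from the action on the points of the natural projective space. On the other hand, by~\cite{LS}, groups of Lie type of bounded rank and large order satisfy $\delta(G)\ge N^{\varepsilon}$, where $\varepsilon>0$ depends only on the bound for the rank. The sporadic groups are finite in number, so the last assertion follows.
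\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} N. Alon, Y. Roichman, Random Cayley graphs and expanders, \textit{Random Structures Algorithms} \textbf{5} (1994), 271--284.

\bibitem{Babai} L. Babai, Embedding graphs in Cayley graphs, in \textit{Probl\`emes combinatoires et th\'eorie des graphes} (Orsay, 1976), CNRS, Paris, 1978, 13--15.

\bibitem{BS} L. Babai, V. T. S\'os, Sidon sets in groups and induced subgraphs of Cayley graphs, \textit{European J. Combin.} \textbf{6} (1985), 101--114.

\bibitem{FB1} R. Fokam Souop, L. Bitjoka, Induced embeddings of graphs into abelian Cayley graphs, arXiv:2609.01486.

\bibitem{FB2} R. Fokam Souop, L. Bitjoka, Minimum abelian Cayley hosts: complete multipartite graphs, double stars, and a lower bound for the tree problem of Babai and S\'os, arXiv:2611.38607.

\bibitem{FP} J. Friedman, N. Pippenger, Expanding graphs contain all small trees, \textit{Combinatorica} \textbf{7} (1987), 71--76.

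\bibitem{GH} A. Gir\~ao, E. Hurley, Embedding induced trees in sparse expanding graphs, preprint, 2024.

\bibitem{GI} C. D. Godsil, W. Imrich, Embedding graphs in Cayley graphs, \textit{Graphs Combin.} \textbf{3} (1987), 39--43.

\bibitem{Gow} W. T. Gowers, Quasirandom groups, \textit{Combin. Probab. Comput.} \textbf{17} (2008), 363--387.

\bibitem{Ked} K. S. Kedlaya, Large product-free subsets of finite groups, \textit{J. Combin. Theory Ser. A} \textbf{77} (1997), 339--343.

\bibitem{Ked2} K. S. Kedlaya, Product-free subsets of groups, then and now, arXiv:0708.2295.

\bibitem{LR} Z. Landau, A. Russell, Random Cayley graphs are expanders: a simple proof of the Alon--Roichman theorem, \textit{Electron. J. Combin.} \textbf{11} (2004), R62.

\bibitem{LS} V. Landazuri, G. M. Seitz, On the minimal degrees of projective representations of the finite Chevalley groups, \textit{J. Algebra} \textbf{32} (1974), 418--443.

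\bibitem{Mon} R. Montgomery, Spanning trees in random graphs, \textit{Adv. Math.} \textbf{356} (2019), 106793.

\bibitem{NP} N. Nikolov, L. Pyber, Product decompositions of quasirandom groups and a Jordan type theorem, \textit{J. Eur. Math. Soc.} \textbf{13} (2011), 1063--1077.

\bibitem{ST} D. D. Sleator, R. E. Tarjan, A data structure for dynamic trees, \textit{J. Comput. System Sci.} \textbf{26} (1983), 362--391.

\bibitem{Tropp} J. A. Tropp, User-friendly tail bounds for sums of random matrices, \textit{Found. Comput. Math.} \textbf{12} (2012), 389--434.

\end{thebibliography}

\end{document}
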